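\documentclass[letterpaper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Eigmin}{Eigmin}
\DeclareMathOperator{\Eigmax}{Eigmax}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Asymptotic Normality in High Dimensional Linear GMM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the main theorem of Caner and Kock (2018): the studentized desparsified two-step GMM estimator is asymptotically standard normal and its variance estimator is consistent, uniformly over sparse coefficient vectors. The proof rests on the fact that the vector of sample moments, scaled as in the GMM criterion, has bounded Euclidean norm in probability. As a result, no $l_1$-rate for the approximate inverse is needed, and the variance estimator is handled by the triangle inequality. Several of the original assumptions can be dropped, including sparsity of the inverse matrix. We also show that the original eigenvalue conditions force the number of regressors to be bounded, whereas the conditions used here allow it to exceed the sample size.

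\vspace{0.2cm}
\noindent\textit{Keywords:} GMM, Desparsification, Instrumental variables, Lasso, Uniform inference.
\end{abstract}

\section{Introduction}

The generalized method of moments (GMM) is the usual tool for linear models with endogenous regressors, and much effort has gone into adapting it to data with many variables. \citet{bcch12} allowed for more instruments than observations, keeping the number of endogenous regressors fixed. For many endogenous regressors, \citet{glt20} correct the bias of a two-stage Lasso, \citet{bcchk18} debias a Dantzig-type GMM estimator, and \citet{bms20} treat ill-posed models.

\citet{ck18}, henceforth CK, desparsify a two-step Lasso GMM estimator using the CLIME approximate inverse of \citet{cll11}. Their main result, Theorem 2, gives uniform asymptotic normality and a uniformly consistent variance estimator under heteroskedasticity and polynomial moments. Their Theorem 3 turns this into confidence intervals, and their penalized criterion has since been used by \citet{b26}. The other papers just cited analyze different estimators, and the only proof of CK's theorem known to us is the original one. It passes through twelve lemmas and imports two maximal inequalities from \citet{cck17}, the $l_1$-error analysis of CLIME, and a perturbation lemma from \citet{vdg14}.

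Our approach starts from the observation that, with $q$ instruments, the moment vector $\xi=Z'u/\sqrt{nq}$ satisfies $E\|\xi\|_2^2\le C$ for every $q$. The leading term of the desparsified estimator is $\hat w'\xi$ for an estimated vector $\hat w\in\mathbb R^q$, and the standard error is an empirical norm involving the same vector. So it is enough to show that $\hat w$ is consistent in Euclidean norm, at any rate. This follows from H\"older's inequality and the constraint that defines CLIME. The whole proof has three short lemmas, and the deepest result it quotes is Lyapunov's central limit theorem.

Several ingredients are borrowed. The expansion of a desparsified estimator is due to \citet{zz14}, \citet{vdg14} and \citet{jm14}, and its GMM form is CK's. The Lasso bound is a variant of the cone argument of \citet{brt09} and \citet{vdgb09}. Viewing many moment conditions as one element of a Hilbert space goes back to \citet{cf00}. Slow rates for debiasing weights under an $l_1$-bound are used by \citet{cns22}. With exogenous regressors, \citet{jm14} already do without sparsity of the inverse, and \citet{vo26} impose conditions on a single column of it, as we do. What this paper adds is the use of the bound on $\xi$ to make a slow rate suffice for CK's estimator, with endogenous regressors and no sample splitting.

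Section \ref{sec:model} sets up the model. Section \ref{sec:oracle} states the preliminary rates and Section \ref{sec:desp} describes the bias correction. Section \ref{sec:inf} contains the main theorem and derives CK's statement from it. All proofs are in the appendix.

\section{Notation, model and estimator}\label{sec:model}

\subsection{Notation}
For vectors, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the usual norms, $h_S$ is the restriction of $h$ to the index set $S$, and $e_j$ is the $j$th unit vector. For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry and $\|\cdot\|_{op}$ is the spectral norm. For scalars $v_1,\dots,v_n$ we write $\|v_i\|_n=(n^{-1}\sum_{i=1}^nv_i^2)^{1/2}$. The letters $c,C$ denote positive constants that may change between occurrences but depend neither on $n$ nor on $\beta_0$, and $a\asymp b$ means $cb\le a\le Cb$. We fix a sequence $\kappa_n\ge\ln q$ with $\kappa_n\to\infty$ and put
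\[
\rho=\sqrt{\kappa_n/n}.
\]
When $q\to\infty$, one may take $\kappa_n=\ln q$.

\subsection{The model}
Let $Y=X\beta_0+u$, where $X$ is $n\times p$, and let $Z$ be an $n\times q$ matrix of instruments with $q\ge p$. The rows $(X_i,Z_i,u_i)$ are i.i.d. Their law may depend on $n$ and is held fixed as $\beta_0$ ranges over the set $\mathcal B$ of vectors with at most $s_0\ge1$ non-zero entries.

For a diagonal matrix $D$ with positive diagonal and for $\lambda>0$, let $\hat\beta(D,\lambda)$ be any minimizer of
\begin{equation}\label{eq:crit}
\frac{(Y-X\beta)'ZDZ'(Y-X\beta)}{n^2q}+2\lambda\|\beta\|_1 .
\end{equation}
The first-step estimator is $\hat\beta_F=\hat\beta(I_q,\lambda_n)$, with residuals $\hat u_i=Y_i-X_i'\hat\beta_F$. Put
\[
\sigma_l^2=EZ_{1l}^2u_1^2,\qquad \hat\sigma_l=\|Z_{il}\hat u_i\|_n,\qquad W=\diag(\sigma_l^{-2}),\qquad \hat W=\diag(\hat\sigma_l^{-2}).
\]
The two-step estimator is $\hat\beta=\hat\beta(\hat W,\lambda_n^*)$. We absorb the factor $1/q$ into the instruments by setting $z_i=Z_i/\sqrt q$, and define
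\[
G=Ez_1X_1',\qquad \hat G=\frac1n\sum_{i=1}^nz_iX_i',\qquad \xi=\frac1{\sqrt n}\sum_{i=1}^nz_iu_i,\qquad \Sigma=G'WG,\qquad \hat\Sigma=\hat G'\hat W\hat G .
\]
The estimators and the matrices $\Sigma,\hat\Sigma$ are those of CK. We omit their subscript $d$ on $W$, and on $V$ below.

\section{Assumptions and oracle inequalities}\label{sec:oracle}

We need two of the seven maxima considered by CK, and keep their names:
\[
M_2=\max_{i,k,l}|Z_{il}X_{ik}-EZ_{il}X_{ik}|,\qquad M_3=\max_{i,l}|Z_{il}^2u_i^2-\sigma_l^2| .
\]

\begin{assum}\label{a1}
$EZ_1u_1=0$. For all $k$ and $l$, $EZ_{1l}^2X_{1k}^2\le C$, $EZ_{1l}^4u_1^4\le C$ and $\sigma_l^2\ge c$. Moreover, $\rho^2(EM_2^2+EM_3^2)\to0$.
\end{assum}

\begin{assum}\label{a2}
(i). There is $s=s_n\ge1$ with $s\rho\to0$ such that $\|h\|_1^2\le s\,h'\Sigma h$ whenever $\|h\|_1\le4\|h_S\|_1$ for some $S$ with $|S|\le s_0$.

(ii). $\lambda_n$ and $\lambda_n^*$ lie in $[c/\sqrt n,\,C\rho]$.
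\end{assum}

Part (i) is the usual compatibility condition. Any such $h$ satisfies $\|h\|_1^2\le16s_0\|h_S\|_2^2$. Hence one can take $s\asymp s_0$ if $\Eigmin(\Sigma)$, or merely CK's restricted eigenvalue, is bounded away from zero.

\begin{thm}\label{t1}
Under Assumptions \ref{a1} and \ref{a2} there are a constant $C_0$ and events $\mathcal E_n$, determined by $(X,Z,u)$ and with $P(\mathcal E_n)\to1$, such that for large $n$, on $\mathcal E_n$ and for every $\beta_0\in\mathcal B$,
\[
\max\Big\{\|\hat\beta_F-\beta_0\|_1,\ \|\hat\beta-\beta_0\|_1,\ \|\hat W-W\|_{op},\ \|\hat\Sigma-\Sigma\|_\infty\Big\}\le C_0s\rho .
\]
\end{thm}

With $s\asymp s_0$ this is the rate in CK's preliminary Theorem 1. The explicit constants in that result play no role for inference, and we do not track them.

\section{Desparsification}\label{sec:desp}

\subsection{The desparsified two-step GMM estimator}
Given an approximate inverse $\hat\Gamma$ of $\hat\Sigma$, CK define
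\[
\hat b=\hat\beta+\hat\Gamma\,\frac{X'Z}{n}\,\frac{\hat W}{q}\,\frac{Z'(Y-X\hat\beta)}{n}.
\]
Fix $j\in\{1,\dots,p\}$, and let $\hat\gamma=\hat\Gamma'e_j$ and $\hat w=\hat W\hat G\hat\gamma$. Substituting $Y=X\beta_0+u$ gives
\begin{equation}\label{eq:exp}
\sqrt n(\hat b_j-\beta_{0j})=\hat w'\xi-\sqrt n\,(\hat\Sigma\hat\gamma-e_j)'(\hat\beta-\beta_0).
\end{equation}

\subsection{Constructing $\hat\Gamma$}
The $j$th row of $\hat\Gamma$ is any solution of the CLIME program
\begin{equation}\label{eq:clime}
\hat\gamma\in\argmin\big\{\|a\|_1:\ a\in\mathbb R^p,\ \|\hat\Sigma a-e_j\|_\infty\le\mu\big\}.
\end{equation}
A statistic may be given any value where it is undefined, for instance if \eqref{eq:clime} is infeasible. The proofs show that this happens with vanishing probability.

\begin{assum}\label{a3}
(i). There are $\gamma\in\mathbb R^p$ and $m=m_n\ge1$ with $\Sigma\gamma=e_j$ and $\|\gamma\|_1\le m$.

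(ii). $C_0ms\rho\le\mu\le Cms\rho$, where $C_0$ is the constant of Theorem \ref{t1}.
\end{assum}

The vector $\gamma$ need not be sparse, and $\Sigma$ may be singular. The population counterpart of $\hat w$ is $w=WG\gamma$.

\section{Testing and uniformly valid confidence intervals}\label{sec:inf}

Let $V=G'W\,E[z_1z_1'u_1^2]\,WG$ and $\hat V=\hat G'\hat W\big(n^{-1}\sum_iz_iz_i'\hat u_i^2\big)\hat W\hat G$. The asymptotic variance and CK's estimator of it are
\begin{equation}\label{eq:var}
\omega^2=\gamma'V\gamma=E(w'z_1u_1)^2,\qquad
\hat\omega^2=e_j'\hat\Gamma\hat V\hat\Gamma'e_j=\|\hat w'z_i\hat u_i\|_n^2 .
\end{equation}

\begin{assum}\label{a4}
(i). $m^2s\rho\to0$ and $\sqrt n\,ms^2\rho^2\to0$.

(ii). $\gamma_j\le C$ and $\omega^2\ge c$.
\end{assum}

\begin{thm}\label{t2}
Let $\Phi$ be the standard normal distribution function. Under Assumptions \ref{a1}--\ref{a4},

(i).
\[
\sup_{\beta_0\in\mathcal B}\ \sup_{t\in\mathbb R}\ \bigg|P\bigg(\frac{\sqrt n(\hat b_j-\beta_{0j})}{\hat\omega}\le t\bigg)-\Phi(t)\bigg|\to0 .
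\]

(ii). $\sup_{\beta_0\in\mathcal B}|\hat\omega^2-\omega^2|=o_p(1)$.

(iii). For $\alpha\in(0,1)$, the interval with endpoints $\hat b_j\pm\Phi^{-1}(1-\alpha/2)\,\hat\omega/\sqrt n$ contains $\beta_{0j}$ with probability tending to $1-\alpha$ uniformly over $\mathcal B$. The supremum of its length over $\mathcal B$ is $O_p(n^{-1/2})$.
\end{thm}

\subsection{The theorem of Caner and Kock as a special case}

\begin{cor}[CK, Theorems 2 and 3]\label{c1}
Let $q\ge2$ and suppose that
\begin{itemize}
\item[(a)] $EZ_1u_1=0$, $\min_l\sigma_l^2\ge c$ and $(EM_2^2+EM_3^2)\ln q/n\to0$, while $E|Z_{1l}|^{r_z}$, $E|X_{1k}|^{r_x}$ and $E|u_1|^{r_u}$ are at most $C$ for some $r_z>12$, $r_x\ge6$, $r_u>8$;
\item[(b)] the eigenvalues of $\Sigma$ and $V$ lie in $[c,C]$, and each row of $\Gamma=\Sigma^{-1}$ has $l_1$-norm at most $m_\Gamma$;
\item[(c)] $m_\Gamma s_0^2\ln q/\sqrt n\to0$ and $m_\Gamma^2s_0q^{4/r_z}n^{2/r_z}\sqrt{\ln q/n}\to0$;
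\item[(d)] $\lambda_n\asymp\lambda_n^*\asymp\sqrt{\ln q/n}$ and $0\le\mu\le Cm_\Gamma s_0\sqrt{\ln q/n}$.
\end{itemize}
Then all conclusions of Theorem \ref{t2} hold, with $\omega^2=e_j'\Gamma V\Gamma'e_j$.
\end{cor}

Condition (a) is contained in CK's Assumptions 1 and 2, and (b) and (c) in their Assumptions 3 and 4. Their formulas for the tuning parameters satisfy (d), because every term $(EM_k^2)^{1/2}\ln q/n$ in them is $o(\sqrt{\ln q/n})$ by their Assumption 2. The corollary therefore contains their Theorems 2 and 3 in full. It makes no use of their sparsity bound $\max_j\sum_k|\Gamma_{jk}|^f\le s_\Gamma$ or of the rate condition attached to it. By Assumption \ref{a4}, the factor $q^{4/r_z}n^{2/r_z}$ in (c) is superfluous too.

\begin{remark}\label{r1}
Condition (b) forces $p$ to be bounded. Indeed, $\|G'W^{1/2}\|_{op}^2=\Eigmax(\Sigma)$ and $E\|W^{1/2}z_1u_1\|_2^2=1$, so
\[
p\,\Eigmin(V)\le\tr V=E\|G'Wz_1u_1\|_2^2\le\Eigmax(\Sigma).
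\]
CK mention that their eigenvalue conditions can be relaxed, but as stated these exclude the regime $p>n$. The proof of Theorem \ref{t2} does not use boundedness of $p$, and the next remark shows that its assumptions can hold in that regime.
\end{remark}

\begin{remark}
Let $p=n^2$, $s_0\le n^{1/13}$ and $j=1$. By Hoeffding's inequality for random sign vectors, for some $d\asymp s_0^2\ln p$ there is a $d\times(p-1)$ matrix $B$ with unit columns $v_2,\dots,v_p$ whose pairwise inner products are at most $1/(32s_0)$ in absolute value. Put $q=2dp$. Dropping the index $i$, let $u,f_0,\dots,f_d,\eta_1,\dots,\eta_q$ be independent symmetric signs, and set
\[
X_1=f_0+u,\qquad X_k=(f_1,\dots,f_d)v_k+u\quad(k\ge2),\qquad Z_l=f_{a(l)}+\eta_l .
\]
Here $a(l)=0$ for half of the indices $l$, and $a(l)$ takes each of the values $1,\dots,d$ exactly $p$ times. Every regressor is endogenous, $\sigma_l^2=2$ and $\Sigma=\frac14\diag(1,B'B/d)$. For $h$ as in Assumption \ref{a2},
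\[
4d\,h'\Sigma h\ge\|h\|_2^2-\frac{\|h\|_1^2}{32s_0}\ge\frac{\|h\|_1^2}{32s_0},
\]
so we can take $s=128s_0d\le Cn^{3/13}\ln n$. Further, $\gamma=4e_1$, $m=4$, $\omega^2=1+2/q$, $M_2\le C\sqrt d$ and $M_3\le2$. Thus Assumptions \ref{a1}--\ref{a4} hold with $\kappa_n=\ln q$ and tuning parameters in the stated ranges.
\end{remark}

\section{Conclusion}
The numerator and the denominator of CK's test statistic are both controlled by the Euclidean error of the single vector $\hat w$, and this error can be bounded directly from the CLIME program. This gives a short proof of their theorem under weaker assumptions. Like the original, the result is for tuning parameters of prescribed order and does not cover cross-validation.

\section*{Appendix}
\setcounter{equation}{0}\setcounter{subsection}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

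We first construct the event $\mathcal E_n$. Everything after that is deterministic until the last step of the proof of Theorem \ref{t2}. The meaning of ``for large $n$'' never depends on $\beta_0$. Note that Assumption \ref{a1} implies $c\le\sigma_l^2\le C$ and $|EZ_{1l}X_{1k}|\le C$.

\subsection{An auxiliary lemma}
The following variant of the standard proof of Bernstein's inequality bounds sample means and sample second moments at once.

\begin{lemma}\label{l1}
Let $F_1,\dots,F_n$ be i.i.d.\ centered vectors with at most $q^2$ entries, each of variance at most $v$, and let $M=\max_{i,k}|F_{ik}|$. With probability at least $1-2e^{-\kappa_n}-\rho^2EM^2$,
\[
\frac1\rho\bigg|\frac1n\sum_{i=1}^nF_{ik}\bigg|+\frac1n\sum_{i=1}^nF_{ik}^2\le6v+3\qquad\text{for all }k .
\]
\end{lemma}

\begin{proof}
If $|x|\le1$, then $|x+x^2|\le2|x|$, and the exponential series gives $e^{x+x^2}\le1+x+x^2+(e^2-3)x^2$. Since $1+x+6x^2>0$ for all real $x$, it follows that
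\[
e^{x+x^2}1\{|x|\le1\}\le1+x+6x^2,\qquad x\in\mathbb R .
\]
Let $T_k^\pm=\sum_i(\pm\rho F_{ik}+\rho^2F_{ik}^2)$. Taking $x=\pm\rho F_{ik}$ and using independence,
\[
E\big[e^{T_k^\pm}1\{\rho M\le1\}\big]\le(1+6v\rho^2)^n\le e^{6v\kappa_n}.
\]
By Markov's inequality and a union bound, the probability that some $T_k^\pm$ exceeds $(6v+3)\kappa_n$ is at most $2q^2e^{-3\kappa_n}+P(\rho M>1)\le2e^{-\kappa_n}+\rho^2EM^2$. Now divide $T_k^\pm$ by $\kappa_n=n\rho^2$.
\end{proof}

\subsection{A useful event}
Since the vectors $z_iu_i$ are i.i.d.\ and centered,
\begin{equation}\label{eq:xi}
E\|\xi\|_2^2=\frac1q\sum_{l=1}^q\sigma_l^2\le C .
\end{equation}
Let $\mathcal E_n$ be the event that $\|\xi\|_2^2\le\sqrt{\kappa_n}$ and that the conclusion of Lemma \ref{l1} holds for both arrays $(Z_{il}X_{ik}-EZ_{il}X_{ik})_{k,l}$ and $(Z_{il}^2u_i^2-\sigma_l^2)_l$. It does not involve $\beta_0$, and $P(\mathcal E_n)\to1$ by \eqref{eq:xi} and Assumption \ref{a1}.

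On $\mathcal E_n$, the entries of $G$ are at most $C/\sqrt q$ in absolute value and those of $\hat G-G$ at most $C\rho/\sqrt q$. Their columns therefore have Euclidean norms at most $C$ and $C\rho$, respectively. Also $\|Z_{il}X_{ik}\|_n\le C$. By the triangle inequality, for all $h\in\mathbb R^p$ and all $l$,
\begin{equation}\label{eq:G}
\|Gh\|_2+\|\hat Gh\|_2\le C\|h\|_1,\qquad \|(\hat G-G)h\|_2\le C\rho\|h\|_1,\qquad \|Z_{il}X_i'h\|_n\le C\|h\|_1 .
\end{equation}
Finally, $\big|\|Z_{il}u_i\|_n^2-\sigma_l^2\big|\le C\rho$ and $\sigma_l^2\ge c$ give
\begin{equation}\label{eq:sig}
\big|\|Z_{il}u_i\|_n-\sigma_l\big|\le C\rho .
\end{equation}

\subsection{Oracle inequality for both steps}

\begin{lemma}\label{l2}
Let Assumptions \ref{a1} and \ref{a2} hold. For large $n$, on $\mathcal E_n$, we have $\|\hat\beta(D,\lambda)-\beta_0\|_1\le Cs\rho$ for all $\beta_0\in\mathcal B$, all $\lambda\in[c/\sqrt n,C\rho]$ and all diagonal $D$ with diagonal entries in $[c,C]$.
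\end{lemma}

\begin{proof}
Let $h=\hat\beta(D,\lambda)-\beta_0$ and let $S$ be the support of $\beta_0$. Comparing the values of \eqref{eq:crit} at $\beta_0+h$ and $\beta_0$,
\[
\|D^{1/2}(\hat Gh-\xi/\sqrt n)\|_2^2\le\xi'D\xi/n+2\lambda\big(\|\beta_0\|_1-\|\beta_0+h\|_1\big).
\]
Use $\|a-b\|_2^2\ge\frac12\|a\|_2^2-\|b\|_2^2$ on the left and the triangle inequality on the right to get
\[
\tfrac12\|D^{1/2}\hat Gh\|_2^2\le2\xi'D\xi/n+2\lambda\big(2\|h_S\|_1-\|h\|_1\big).
\]
If $\lambda\|h\|_1\le2\xi'D\xi/n$, then $\|h\|_1\le C\sqrt{\kappa_n}/(n\lambda)\le C\rho$ and we are done. Otherwise the right side is at most $\lambda(4\|h_S\|_1-\|h\|_1)$. Hence $\|h\|_1\le4\|h_S\|_1$ and $\|\hat Gh\|_2^2\le C\rho\|h\|_1$. By Assumption \ref{a2} and \eqref{eq:G},
\[
\|h\|_1^2\le Cs\|Gh\|_2^2\le Cs\big(\|\hat Gh\|_2^2+\rho^2\|h\|_1^2\big)\le Cs\rho\|h\|_1+Cs\rho^2\|h\|_1^2 .
\]
Since $s\rho^2\to0$, the last term can be absorbed into the left side.
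\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{proof}
Work on $\mathcal E_n$. Lemma \ref{l2} with $D=I_q$ gives the bound for $\hat\beta_F$. As $\hat u_i=u_i-X_i'(\hat\beta_F-\beta_0)$, the triangle inequality, \eqref{eq:G} and \eqref{eq:sig} yield
\begin{equation}\label{eq:sighat}
|\hat\sigma_l-\sigma_l|\le C\rho+\|Z_{il}X_i'(\hat\beta_F-\beta_0)\|_n\le Cs\rho\qquad\text{for all }l .
\end{equation}
Since $s\rho\to0$, for large $n$ the diagonal entries of $\hat W$ lie in $[c,C]$ and $\|\hat W-W\|_{op}\le Cs\rho$. Lemma \ref{l2} with $D=\hat W$ now gives the bound for $\hat\beta$. Next, $\hat W\hat G-WG=(\hat W-W)\hat G+W(\hat G-G)$, so by \eqref{eq:G}
\begin{equation}\label{eq:WG}
\|(\hat W\hat G-WG)h\|_2\le Cs\rho\|h\|_1\qquad\text{for all }h\in\mathbb R^p .
\end{equation}
Each entry of $\hat\Sigma-\Sigma=\hat G'(\hat W\hat G-WG)+(\hat G-G)'WG$ is a sum of two inner products of columns. By Cauchy--Schwarz, \eqref{eq:G} and \eqref{eq:WG}, its absolute value is at most $Cs\rho$.
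\end{proof}

\subsection{A property of the CLIME estimator}

\begin{lemma}\label{l3}
Let Assumptions \ref{a1}--\ref{a3} hold and put $\delta=m\sqrt{s\rho}$. For large $n$, on $\mathcal E_n$ and for all $\beta_0\in\mathcal B$, the program \eqref{eq:clime} is feasible and $\|\hat w-w\|_2\le C\delta$.
\end{lemma}

\begin{proof}
By Theorem \ref{t1}, $\|\hat\Sigma\gamma-e_j\|_\infty=\|(\hat\Sigma-\Sigma)\gamma\|_\infty\le C_0ms\rho$. This is at most $\mu$, so $\gamma$ is feasible. In particular,
\begin{equation}\label{eq:feas}
\text{the program \eqref{eq:clime} has a feasible point of $l_1$-norm at most }2m .
\end{equation}
Thus $h=\hat\gamma-\gamma$ satisfies $\|h\|_1\le3m$ and $\|\hat\Sigma h\|_\infty\le\mu+C_0ms\rho\le Cms\rho$. By H\"older's inequality,
\[
\|\hat W\hat Gh\|_2^2\le C\,h'\hat\Sigma h\le C\|h\|_1\|\hat\Sigma h\|_\infty\le C\delta^2 .
\]
Now $\hat w-w=\hat W\hat Gh+(\hat W\hat G-WG)\gamma$, and by \eqref{eq:WG} the last term has norm at most $Cms\rho\le C\delta$.
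\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\begin{proof}
Let $\psi_i=w'z_iu_i$. By Assumption \ref{a4}, $\delta\to0$ and $\|w\|_2^2\le C\gamma'\Sigma\gamma=C\gamma_j\le C$. The bounds in Steps 1 and 2 hold for large $n$ on $\mathcal E_n$, simultaneously for all $\beta_0\in\mathcal B$.

\medskip
\textbf{Step 1: the numerator.} By \eqref{eq:exp}, the constraint in \eqref{eq:clime}, Lemma \ref{l3} and Theorem \ref{t1},
\[
\big|\sqrt n(\hat b_j-\beta_{0j})-w'\xi\big|\le\|\hat w-w\|_2\|\xi\|_2+\sqrt n\,\mu\|\hat\beta-\beta_0\|_1\le C\delta\|\xi\|_2+C\sqrt n\,ms^2\rho^2 .
\]
The right side is free of $\beta_0$, and it is $o_p(1)$ by \eqref{eq:xi} and Assumption \ref{a4}.

\medskip
\textbf{Step 2: the denominator.} For $a\in\mathbb R^q$ and scalars $v_i$, Cauchy--Schwarz gives
\[
\|a'z_iv_i\|_n^2\le\|a\|_2^2\,\frac1q\sum_{l=1}^q\|Z_{il}v_i\|_n^2\le\|a\|_2^2\max_l\|Z_{il}v_i\|_n^2 .
\]
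Apply this to both terms on the right of $\hat w'z_i\hat u_i-\psi_i=(\hat w-w)'z_i\hat u_i-w'z_iX_i'(\hat\beta_F-\beta_0)$. By \eqref{eq:var}, the triangle inequality, \eqref{eq:G} and \eqref{eq:sighat},
\[
\big|\hat\omega-\|\psi_i\|_n\big|\le\|\hat w-w\|_2\max_l\hat\sigma_l+C\|w\|_2\|\hat\beta_F-\beta_0\|_1\le C(\delta+s\rho)\to0 .
\]

\medskip
\textbf{Step 3: the limit.} The $\psi_i$ are i.i.d., centered and free of $\beta_0$, with variance $\omega^2\ge c$. By Cauchy--Schwarz and Jensen's inequality,
\[
\omega^4\le E\psi_1^4\le\|w\|_2^4\,\frac1q\sum_{l=1}^qEZ_{1l}^4u_1^4\le C .
\]
Chebyshev's inequality gives $\|\psi_i\|_n^2-\omega^2=o_p(1)$, which together with Step 2 proves (ii).

By Lyapunov's theorem, $T^*=w'\xi/\omega=\sum_i\psi_i/(\sqrt n\,\omega)$ converges in distribution to $N(0,1)$. Since $\Phi$ is continuous, $\sup_t|P(T^*\le t)-\Phi(t)|\to0$. Let $T=\sqrt n(\hat b_j-\beta_{0j})/\hat\omega$. Step 1, part (ii) and $\omega^2\ge c$ show that $\sup_{\beta_0\in\mathcal B}|T-T^*|=o_p(1)$. So for each $\epsilon>0$, uniformly in $t$ and $\beta_0$,
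\[
\Phi(t-\epsilon)-o(1)\le P(T\le t)\le\Phi(t+\epsilon)+o(1).
\]
As $\Phi$ is Lipschitz, (i) follows. In (iii), the coverage follows from (i), and the length from (ii) and $\omega\le C$.
\end{proof}

\subsection{Proof of Corollary \ref{c1}}

\begin{proof}
Take $\gamma=\Gamma e_j$, $s=\max\{1,16s_0/\Eigmin(\Sigma)\}$ and $m=\max\{1,m_\Gamma\}$. By (b), $c\le\gamma_j\le C$ and $\omega^2\ge\Eigmin(V)\gamma_j^2\ge c$. Also $s\asymp s_0$, and $m\asymp m_\Gamma$ because $m_\Gamma\ge\gamma_j$. The moment bounds in Assumption \ref{a1} follow from (a) by Cauchy--Schwarz. With $\kappa_n=\ln q$, the limits in Assumptions \ref{a1}, \ref{a2} and \ref{a4} follow from (a) and (c). If $q$ does not diverge, multiply $\kappa_n$ by a factor tending to infinity slowly enough to preserve these limits. Condition (d) gives Assumption \ref{a2}(ii) and the upper bound on $\mu$. Theorem \ref{t2} thus proves the corollary when $\mu\ge C_0ms\rho$.

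CK leave the constants in $\mu$ unspecified, so we cover smaller $\mu$ as well. The lower bound on $\mu$ was used only to obtain \eqref{eq:feas}. Under (b), $p$ is bounded by Remark \ref{r1}, so $\|\hat\Sigma-\Sigma\|_{op}\le pC_0s\rho\to0$ on $\mathcal E_n$. For large $n$ the vector $\hat\Sigma^{-1}e_j$ therefore exists and lies within $l_1$-distance $1\le m$ of $\gamma$. It is feasible for every $\mu\ge0$, which gives \eqref{eq:feas}.
\end{proof}

\end{document}
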